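\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Sing}{\operatorname{Sing}}

\title{The Schwarz lemma and the saturation\\ of a complex analytic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Pham and Teissier that the Lipschitz
fractions of a complex hypersurface germ form its Zariski saturation, for every
projection transversal in codimension one. The tools are the Riemann extension
theorems and the Schwarz lemma. The independence of the Zariski saturation from
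the projection, an ingredient of the original proof, becomes a consequence.
\end{abstract}

\section*{Introduction}

The local algebra $A$ of a complex hypersurface has two classical enlargements
inside its normalization. Zariski's \emph{saturation} \cite{Zar68} is built from
a finite projection, by comparing the values of a function at points of the same
fibre. The \emph{Lipschitz saturation} of Pham and Teissier \cite{PT69} compares
its values at all pairs of points. The main theorem of \cite{PT69} (Theorem 5.2
there) says that the two agree when the direction of projection is transversal
to the hypersurface at the generic points of its singular locus in codimension
one.

The original proof has two parts. First, a fraction which is Lipschitz along the
fibres of \emph{all} the projections of a generic family is shown to be
Lipschitz; this takes five transversality lemmas on a normalized blow-up, and
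Whitney stratifications. Then Zariski's invariance theorem
\cite[Theorem 8.2]{Zar68} is quoted to pass from \emph{one} projection to all of
them. A note added to \cite{PT69} in 2020 points to Lipman \cite{Li75} for an
algebraic treatment, and to B\"oger \cite{Bog74,Bog75} for results beyond
hypersurfaces.\footnote{We have not been able to consult these three papers, so
our detailed comparisons are with \cite{PT69}. The recent paper \cite{BR26}
refers to \cite{PT69} and \cite{Li75} for the theorem.}

We shall need neither part, because we keep the same projection throughout. A
count of dimensions shows that subsets of codimension two may be ignored
(Section~\ref{s1}). At the remaining singular points, transversality confines
the hypersurface to a region $|y|\le C|x_1|$, where $x_1=0$ is the discriminant
locus, and there the Schwarz lemma gives the Lipschitz inequality
(Section~\ref{s3}). The theorem follows in Section~\ref{s4}. Section~\ref{s2},
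which is not used afterwards, gives a brief proof of the first part of the
original argument \cite[Theorem 3.2]{PT69}, since that result holds in every
codimension and has its own interest.

The count of dimensions is an idea of Pham and Teissier \cite[\S2]{PT69}; we
carry it out afresh, without blowing up. Comparing two points by moving first
along a sheet and then inside a fibre is a familiar device for curves, used for
instance by Neumann and Pichon \cite{NeP14}. What we add is the estimate of
Lemma~\ref{schwarz}, which takes the place of Zariski's theorem and needs no
Puiseux expansions or equisingularity theory, and the Baire argument of
Section~\ref{s2}.

\section*{Preliminaries}

\noindent{\bf (Notation, and two facts from the textbooks)}

\subsection*{Conventions}

Let $A$ be a reduced complex analytic algebra of pure dimension $n\ge1$. We
write $X\subset\C^N$ for a representative of its germ at $0$, which we shrink
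when convenient, and $X^\circ=X\setminus\Sing X$. The normalization
$\overline A$ consists of the fractions of $A$ bounded near $0$. We view them as
bounded holomorphic functions on $X^\circ$.

We say that $f\in\overline A$ is \emph{Lipschitz at} $p\in X$ if there is a
constant $L$ such that
\begin{equation}\label{lip}
|f(P)-f(Q)|\le L\,|P-Q|
\end{equation}
for all $P,Q\in X^\circ$ near $p$. This does not depend on the coordinates, and
it is automatic if $p\in X^\circ$. The elements of $\overline A$ which are
Lipschitz at $0$ form the \emph{Lipschitz saturation} $\widetilde A$.

A \emph{parametrization} is a subalgebra $R=\C\{x_1,\dots,x_n\}$ of $A$ given by
a finite germ $\pi=(x_1,\dots,x_n)\colon(X,0)\to(\C^n,0)$. The \emph{relative
Lipschitz saturation} $\widetilde A^R$ is the set of $f\in\overline A$ which
satisfy \eqref{lip}, with a single constant $L$, for all $P,Q\in X^\circ$ near
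$0$ such that $\pi(P)=\pi(Q)$.\footnote{In \cite{PT69} both algebras are also
described by integral dependence on the ideal of the diagonal. The descriptions
agree by the usual criterion: $h$ is integral over $(h_1,\dots,h_r)$ if and only
if $|h|\le C\max|h_i|$ locally \cite[Theorem 7.2]{LT08}.}
These are algebras, and
\[
A\subset\widetilde A\subset\widetilde A^R\subset\overline A .
\]

\subsection*{Poles and fibres (see \cite{GR84})}

\noindent{\bf (P)} \emph{Let $W$ be a reduced analytic space of pure dimension
$k$. Let $q$ be a meromorphic function on $W$, holomorphic on the complement
$W^\circ$ of a nowhere dense analytic set. The set of points of $W$ near which
$q|W^\circ$ is unbounded is either empty or analytic of pure dimension $k-1$.}

\smallskip
Indeed, if $W$ is normal, the first Riemann extension theorem identifies this
set with the polar set of $q$, which is analytic, and the second excludes
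components of codimension $\ge2$. In general, the set in question is the image
of the corresponding set under the normalization map, which is finite.

\medskip
\noindent{\bf (F)} \emph{Let $\varphi\colon W\to T$ be a holomorphic map, with
$W$ of pure dimension $k$. The points of $W$ which are isolated in their fibre
form an open set. This set is empty if $\dim T<k$. If $T$ is a manifold of
dimension $k$, the restriction of $\varphi$ to this set is an open map.}

\smallskip
We use (F) only in Section~\ref{s2}.

\section{The poles of the difference quotient}\label{s1}

Consider the set
\[
\{(P,Q,v,t)\in X\times X\times\C^N\times\C \;:\; Q-P=tv,\ t\neq0\}.
\]
It is isomorphic to $X\times X\times\C^*$. Its closure $W$ in
$X\times X\times\C^N\times\C$ is a union of irreducible components of
$\{Q-P=tv\}$, and is thus an analytic set of pure dimension
$2n+1$.\footnote{This is the deformation of $X\times X$ to the normal cone of
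its diagonal, and the vectors $v$ occurring at $t=0$ form Whitney's cones $C_5$
\cite{Whi65}. We need no property of either construction.}
For $f\in\overline A$, the \emph{difference quotient}
\[
q=\frac{f(Q)-f(P)}{t}
\]
is meromorphic on $W$. It is holomorphic on the dense open subset $W^\circ$
where $t\ne0$ and $P,Q\in X^\circ$. As $f$ is bounded, $q$ can be unbounded only
near points where $t=0$, and these have the form $(p,p,v,0)$. We put
\[
B_f=\{(p,v)\in X\times\C^N \;:\; q|W^\circ\text{ is unbounded near }(p,p,v,0)\}.
\]
By (P), \emph{$B_f$ is either empty or analytic of pure dimension $2n$.}

\begin{proposition}\label{poles}
If $f$ is Lipschitz at $p$, then $B_f$ does not meet $\{p\}\times\C^N$.
Otherwise $(p,0)\in B_f$.
\end{proposition}

\begin{proof}
Inequality \eqref{lip} reads $|q|\le L|v|$, which gives the first assertion. If
$f$ is not Lipschitz at $p$, there are points $P_j\ne Q_j$ of $X^\circ$ tending
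to $p$ such that $\lambda_j=|f(Q_j)-f(P_j)|/|Q_j-P_j|$ tends to infinity. Take
\[
t_j=\bigl(|f(Q_j)-f(P_j)|\cdot|Q_j-P_j|\bigr)^{1/2},\qquad v_j=(Q_j-P_j)/t_j .
\]
Then $t_j\to0$ and $|v_j|=\lambda_j^{-1/2}\to0$, while
$|q(P_j,Q_j,v_j,t_j)|=\lambda_j^{1/2}\to\infty$.
\end{proof}

\begin{corollary}[compare {\cite[Theorem 2.3]{PT69}}]\label{hartogs}
Let $X\subset\C^{n+1}$ be a hypersurface, and let $Z\subset X$ be an analytic
set of dimension $\le n-2$. If $f\in\overline A$ is Lipschitz at each point of
$X\setminus Z$, then $f\in\widetilde A$.
\end{corollary}

\begin{proof}
The set $B_f$ lies in $Z\times\C^{n+1}$, which has dimension $\le2n-1$. So $B_f$
is empty, and $f$ is Lipschitz at $0$.
\end{proof}

\section{Open families of parametrizations}\label{s2}

In this section the codimension of $X$ is arbitrary. A linear map
$a\colon\C^N\to\C^n$ which is finite on $(X,0)$ defines a parametrization
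$R(a)$.

\begin{theorem}\label{family}
For every nonempty open set $\Omega$ of such linear maps,
$\widetilde A=\bigcap_{a\in\Omega}\widetilde A^{R(a)}$.
\end{theorem}

A generic family in the sense of \cite[\S3]{PT69} contains $R(a)$ for all $a$ in
some such $\Omega$, so this statement includes \cite[Theorem 3.2]{PT69}.

\begin{proof}
Let $f$ belong to the intersection. By (F), after shrinking $X$ and $\Omega$,
the map $\Phi(P,a)=(aP,a)$ from $X\times\Omega$ to $\C^n\times\Omega$ is open.
For an integer $k\ge1$, let $E_k$ be the set of $a\in\Omega$ such that
\[
|f(P)-f(Q)|\le k|P-Q|\quad\text{whenever } P,Q\in X^\circ,\quad
|P|,|Q|<1/k,\quad aP=aQ .
\]
These sets cover $\Omega$, and they are closed in $\Omega$. Indeed, let
$a_j\in E_k$ tend to $a\in\Omega$, and let $P,Q$ be as above. Since
$(a_jP,a_j)\to\Phi(Q,a)$ and $\Phi$ is open, there are points $Q_j\to Q$ of $X$
with $a_jQ_j=a_jP$ for large $j$, and the inequality for $(P,Q_j)$ passes to the
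limit. By Baire's theorem, some $E_k$ has an interior point $a$.

Suppose that $f\notin\widetilde A$. By Proposition~\ref{poles},
$(0,0)\in B_f\subset\Sing X\times\C^N$. The map $(p,v)\mapsto(p,av)$ sends
$B_f$, of pure dimension $2n$, to $\Sing X\times\C^n$, of dimension $<2n$. By
(F), the point $(0,0)$ is not isolated in its fibre. So there is $v\ne0$ with
$av=0$ and $(0,v)\in B_f$.

Choose points $(P_j,Q_j,v_j,t_j)\in W^\circ$ tending to $(0,0,v,0)$ along which
$|q|\to\infty$, and a linear form $\ell$ with $\ell(v)\neq0$. The linear maps
$a_j=a-(av_j)\,\ell/\ell(v_j)$ tend to $a$ and vanish on $v_j$. For large $j$ we
therefore have $a_j\in E_k$ and $a_jP_j=a_jQ_j$. This gives $|q|\le k|v_j|$
along the sequence, a contradiction.
\end{proof}

\section{The case of hypersurfaces: a single parametrization}\label{s3}

From now on $X$ is a hypersurface in $\C^n\times\C$, with local coordinates
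$(x,y)$. We assume that $\pi\colon X\to\C^n$, $\pi(x,y)=x$, is finite at $0$,
and we put $R=\C\{x\}$. Then $X$ is defined by a reduced Weierstrass polynomial
$F(x,y)$ in $y$. Let $\Delta$ be the zero set of its discriminant, with the
reduced structure. Outside $\pi^{-1}(\Delta)$ we have $\partial_yF\ne0$ on $X$,
so there $X$ is smooth and $\pi$ is a local isomorphism.

\begin{definition}
The parametrization $R$ is \emph{transversal in codimension one} if, at a
generic point of each $(n-1)$-dimensional irreducible component $\Sigma$ of
$\Sing X$, the direction of the $y$-axis is not in the tangent cone of $X$.
\end{definition}

Let $m=m(\Sigma)$ be the order of $F$ at a generic point of $\Sigma$. Then $F$
has order $\ge m$ at every point of $\Sigma$, and the condition says that
$\partial_y^mF$ does not vanish identically on $\Sigma$.

\begin{theorem}\label{single}
If $R$ is transversal in codimension one, then $\widetilde A^R=\widetilde A$.
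\end{theorem}

To prepare the proof, let $Z$ be the union of the following analytic sets:
\begin{itemize}
\item the components of $\Sing X$ of dimension $\le n-2$;
\item the set $\pi^{-1}(\Sing\Delta)$;
\item the sets $\Sigma\cap\{\partial_y^{m(\Sigma)}F=0\}$.
\end{itemize}
Since $\pi$ is finite and $R$ is transversal in codimension one,
$\dim Z\le n-2$. In view of Corollary~\ref{hartogs}, only the singular points
outside $Z$ need attention. We first describe $X$ near such a point.

\begin{lemma}\label{shape}
Let $p\in\Sing X\setminus Z$. After a local change of coordinates of the form
$(x,y)\mapsto(\xi(x),y-\varphi(x))$ taking $p$ to the origin, there are a ball
$U=\{|x|<2\varepsilon\}$, a disc $D=\{|y|<\eta\}$ and a constant $C$ with the
following property. If
\[
U^*=U\setminus\{x_1=0\},\qquad Y=X\cap(U^*\times D),
\]
then $\pi\colon Y\to U^*$ is a finite unramified covering, and $|y|\le C|x_1|$
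on $Y$.
\end{lemma}

\begin{proof}
The point $p$ lies on some $\Sigma$, with $\partial_y^mF(p)\ne0$ for
$m=m(\Sigma)$, and $\pi(p)$ is a smooth point of $\Delta$. Choose coordinates
$x$ centred at $\pi(p)$ in which $\Delta=\{x_1=0\}$. By the implicit function
theorem, $\{\partial_y^{m-1}F=0\}$ is near $p$ a graph $y=\varphi(x)$, and we
replace $y$ by $y-\varphi(x)$. These changes preserve $\partial_y$.

Near $p$, the set $\Sigma$ lies in this graph and in $\pi^{-1}(\Delta)$, hence
in $\{x_1=y=0\}$. Having dimension $n-1$, it coincides with this manifold. Thus
$F$ has order $\ge m$ along $\{x_1=y=0\}$, which means that
\[
F=b_0y^m+b_1x_1y^{m-1}+\dots+b_mx_1^m
\]
with holomorphic functions $b_j(x,y)$. Here $m!\,b_0(p)=\partial_y^mF(p)\ne0$.
On $X$ near $p$, it follows that $x_1=0$ implies $y=0$, and that elsewhere
$y/x_1$ satisfies a monic equation with bounded coefficients $b_j/b_0$. So
$|y|\le C|x_1|$ on $X\cap(U\times D)$ for small $U$ and $D$.

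Now shrink $U$ so that $C|x_1|\le\eta/2$ on it. Then $X\cap(U\times D)\to U$ is
proper. Over $U^*$ it is also a local isomorphism, hence a finite covering.
\end{proof}

The main step is the next lemma. At distance $r$ from the discriminant locus,
each sheet of $Y$ is defined over a ball of radius $r$ and has height $O(r)$, so
its slope is bounded. The same holds for $f$ once its mean over the fibres has
been subtracted.

\begin{lemma}\label{schwarz}
With $Y$ as in Lemma~\ref{shape}, let $f$ be a bounded holomorphic function on
$Y$ such that
\begin{equation}\label{vertical}
|f(P)-f(Q)|\le L\,|y(P)-y(Q)|\qquad\text{whenever }\pi(P)=\pi(Q).
\end{equation}
Then $f$ is Lipschitz on $Y\cap\{|x|<\varepsilon\}$.
\end{lemma}

\begin{proof}
Let $\mu(x)$ be the mean of $f$ over the fibre of $Y$ above $x\in U^*$. This
function is holomorphic and bounded. It therefore extends holomorphically to
$U$, and is Lipschitz on $\{|x|<\varepsilon\}$. So it suffices to treat
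$g=f-\mu\circ\pi$, which also satisfies \eqref{vertical}. Averaging
\eqref{vertical} over $Q$ gives $|g|\le2LC|x_1|$. After increasing $C$ we thus
have
\[
|y|\le C|x_1|\quad\text{and}\quad|g|\le C|x_1|\qquad\text{on }Y .
\]
Take $P,Q\in Y\cap\{|x|<\varepsilon\}$ with $|x_1(Q)|\le|x_1(P)|$, and put
\[
r=|x_1(P)|,\qquad\delta=|\pi(P)-\pi(Q)|\le|P-Q| .
\]

If $\delta\ge r$, then $|g(P)-g(Q)|\le2Cr\le2C|P-Q|$.

If $\delta<r$, then $\pi(Q)$ lies in the open ball of centre $\pi(P)$ and radius
$r$. This ball is simply connected and contained in $U^*$, so the covering has a
holomorphic section $\sigma$ over it which passes through $P$. Put
$P'=\sigma(\pi(Q))$. On the ball we have $|x_1|<2r$, so that
$y\circ\sigma-y(P)$ and $g\circ\sigma-g(P)$ are bounded in modulus by $3Cr$.
Both vanish at the centre. The Schwarz lemma, applied on a complex line through
$\pi(P)$ and $\pi(Q)$, gives
\[
|y(P')-y(P)|\le3C\delta,\qquad|g(P')-g(P)|\le3C\delta .
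\]
Since $P'$ and $Q$ lie in the same fibre, \eqref{vertical} yields
\begin{align*}
|g(P)-g(Q)|&\le3C\delta+L\,|y(P')-y(Q)|\\
&\le3C\delta+L\bigl(3C\delta+|y(P)-y(Q)|\bigr)
\le(3C+3CL+L)\,|P-Q| .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Let $f\in\widetilde A^R$. Shrink $X$ so that \eqref{vertical} holds on all of
$X^\circ$, and let $p\in\Sing X\setminus Z$. The change of coordinates of
Lemma~\ref{shape} preserves the fibres of $\pi$ and the differences of $y$
within a fibre, so it preserves \eqref{vertical}. By Lemma~\ref{schwarz}, $f$ is
Lipschitz on $Y$ near $p$. As $Y$ is dense in $X^\circ$ near $p$, the function
$f$ is Lipschitz at $p$. It is also Lipschitz at the smooth points of $X$, so
$f\in\widetilde A$ by Corollary~\ref{hartogs}.
\end{proof}

\section{Comparison with Zariski's saturation}\label{s4}

We recall Zariski's definition, in the analytic form used in \cite[\S5]{PT69}.

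\begin{definition}
Let $f,g\in\overline A$. Then $f$ \emph{dominates} $g$ over $R$ if there is a
constant $C$ such that
\[
|f(P)-f(Q)|\le C\,|g(P)-g(Q)|
\]
for all $P,Q\in X^\circ$ near $0$ with $\pi(P)=\pi(Q)$.\footnote{By continuity
of the roots of $F$, it is equivalent to ask this only outside
$\pi^{-1}(\Delta)$, that is, for pairs of determinations of $f$ and $g$. We keep
two conventions of Zariski which are implicit in \cite{PT69}: only integral
fractions are considered, and two determinations of $f$ must agree when those of
$g$ do.}
An algebra between $A$ and $\overline A$ is \emph{saturated} over $R$ if it
contains each element of $\overline A$ which dominates one of its own elements.
The \emph{Zariski saturation} $A^R_{\mathrm{Zar}}$ is the smallest such algebra.
\end{definition}

\begin{theorem}[Pham and Teissier]\label{main}
Let $A$ be the algebra of a reduced complex hypersurface germ. For every
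parametrization $R$ which is transversal in codimension one,
\[
\widetilde A=\widetilde A^R=A^R_{\mathrm{Zar}} .
\]
\end{theorem}

\begin{proof}
The first equality is Theorem~\ref{single}. The second, observed in
\cite[\S5]{PT69}, is formal. Within a fibre $|P-Q|=|y(P)-y(Q)|$, so
$\widetilde A^R$ is the set of elements of $\overline A$ which dominate $y$. As
$y\in A$, every saturated algebra contains $\widetilde A^R$. As domination is
transitive, $\widetilde A^R$ is itself saturated.
\end{proof}

Since $\widetilde A$ does not involve $R$, we recover the case of Zariski's
invariance theorem on which the original proof relied.

\begin{corollary}
The Zariski saturation of a reduced complex hypersurface germ is the same for
all parametrizations transversal in codimension one.
\end{corollary}

\begin{remark}
The hypothesis holds for a generic direction of projection. Indeed, fix on each
$\Sigma$ a point where $F$ has order $m(\Sigma)$. It is enough that the
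direction avoid the tangent cones of $X$ at these finitely many points and at
the origin.

The hypothesis cannot be dropped. On the curve $(x,y)=(s^5,s^2)$, the fraction
$f=x/y=s^3$ dominates $y$ over $\C\{x\}$. But the points with parameters $s$ and
$-s$ are at distance $2|s|^5$, while the values of $f$ there differ by $2|s|^3$
in modulus. So $f\notin\widetilde A$.
\end{remark}

\end{document}
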